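\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\LE}{\mathbf{LE}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\uloc}{\mathrm{uloc}}
\newcommand{\near}{\mathrm{near}}
\newcommand{\far}{\mathrm{far}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{A short proof of global existence for the Navier--Stokes equations in Wiener amalgam spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bradshaw and Tsai proved that divergence free data in the Wiener amalgam space $E^2_q$, $2\le q<\infty$, give rise to global local energy solutions whose local energies are $\ell^{q/2}$-summable. We give a direct proof. It rests on a monotone quantity, the integral of a truncation of the locally averaged energy, which controls Leray's approximate solutions on every bounded time interval. One passage to the limit then produces the solution. The proof uses no perturbed equation, partial regularity, uniqueness theorem or gluing in time. Lemari\'e-Rieusset's global existence theorem in $E^2$ is not assumed, and is recovered along the way.
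\end{abstract}

\section{Introduction}\label{sec.intro}

We consider the Cauchy problem for the incompressible Navier--Stokes equations
\begin{equation}\label{NS}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\qquad \div u=0
\end{equation}
in $\R^3\times(0,\infty)$, with a divergence free initial velocity $u_0$.

For $u_0\in L^2$, Leray \cite{Leray} obtained a global weak solution by mollifying the drift, using the energy to bound the approximate solutions for all time, and passing to the limit. Lemari\'e-Rieusset \cite{LR} extended the theory to data of infinite energy. Write
\[
\|f\|_{L^r_\uloc}=\sup_{x\in\R^3}\|f\|_{L^r(B_1(x))},
\]
and let $E^2$ consist of those $f\in L^2_\uloc$ for which $\|f\|_{L^2(B_1(x))}\to0$ as $|x|\to\infty$. In this setting the pressure has to be described locally. For a matrix field $F$ let $\cR F=(-\Delta)^{-1}\partial_i\partial_jF_{ij}$. Away from the origin $\cR$ has the kernel $K_{ij}=\partial_i\partial_j(4\pi|x|)^{-1}$. For $x\in B_{2R}(x_0)$ put
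\[
\Pi_{x_0,R}F(x)=\cR\big(F\one_{B_{4R}(x_0)}\big)(x)+\int_{|y-x_0|\ge4R}\big(K(x-y)-K(x_0-y)\big):F(y)\,dy .
\]
The following is the time-global case of \cite[Definition 1.1]{BT}.

\begin{definition}[Local energy solutions]\label{def}
Let $u_0\in L^2_\uloc$ be divergence free. We call $u\in L^2_\loc(\R^3\times[0,\infty))$ a global local energy solution with data $u_0$ and pressure $p\in L^{3/2}_\loc(\R^3\times[0,\infty))$ when the following hold.
\begin{enumerate}
\item The pair $(u,p)$ solves \eqref{NS} in distributions.
\item For all finite $R,T>0$,
\[
\operatorname*{ess\,sup}_{0<t<T}\,\sup_{x_0}\int_{B_R(x_0)}|u|^2\,dx+\sup_{x_0}\int_0^T\!\!\int_{B_R(x_0)}|\nabla u|^2\,dx\,dt<\infty .
\]
\item For all $x_0$ and all finite $R,T>0$ there is $c_{x_0,R}\in L^{3/2}(0,T)$ with
\[
p=\Pi_{x_0,R}(u\otimes u)+c_{x_0,R}(t)\quad\text{in }L^{3/2}(B_{2R}(x_0)\times(0,T)).
\]
\item As $t\to0^+$, $u(t)\to u_0$ in $L^2_\loc$.
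\item For every nonnegative $\psi\in C_c^\infty(\R^3\times(0,\infty))$,
\[
2\iint|\nabla u|^2\psi\le\iint|u|^2(\partial_t\psi+\Delta\psi)+\iint(|u|^2+2p)\,u\cdot\nabla\psi .
\]
\item For every ball $B$, $t\mapsto u(t)$ is weakly continuous from $[0,\infty)$ to $L^2(B)$.
\end{enumerate}
\end{definition}

Global solutions for $u_0\in E^2$ were constructed in \cite{LR} and, with a detailed treatment of the pressure, by Kikuchi and Seregin \cite{KS}; see also \cite{KwTs}. Bradshaw and Tsai \cite{BT} studied the Wiener amalgam spaces $E^2_q$, which satisfy $L^2=E^2_2\subset E^2_q\subset E^2$ for $2\le q<\infty$, together with solution classes $\LE_q$. The norms are given by
\begin{align*}
\|u_0\|_{E^2_q}^2&=\bigg\|\int_{B_1(k)}|u_0|^2\,dx\bigg\|_{\ell^{q/2}(k\in\Z^3)},\\
\|u\|_{\LE_q(0,T)}^2&=\bigg\|\operatorname*{ess\,sup}_{0<t<T}\int_{B_1(k)}|u|^2\,dx+\int_0^T\!\!\int_{B_1(k)}|\nabla u|^2\,dx\,dt\bigg\|_{\ell^{q/2}(k\in\Z^3)} .
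\end{align*}
Our purpose is to give a short proof of their main result, \cite[Theorem 1.5]{BT}. It is the next theorem without its final sentence.

\begin{theorem}[Existence in $E^2_q$]\label{thm.main}
Let $2\le q<\infty$ and let $u_0\in E^2_q$ be divergence free. There is a global local energy solution $u$ with data $u_0$, and an associated pressure $p$, such that
\[
\|u\|_{\LE_q(0,T)}<\infty\qquad\text{for all }0<T<\infty,
\]
and hence $u\in L^\infty(0,T;E^2_q)$. Moreover, this norm is bounded in terms of $q$, $T$ and $\|u_0\|_{E^2_q}$ alone.
\end{theorem}

The proof in \cite{BT} first builds a short time theory in $\LE_q$ for a perturbed Navier--Stokes system. It then uses $\epsilon$-regularity \cite{CKN} to find a time at which the solution can be split, as in Calder\'on's work \cite{Calderon}, into a small subcritical part and a finite energy part. The first part is evolved as a mild solution \cite{MaTe} and the second by the perturbed system. Their sum is attached to the original solution by weak-strong uniqueness \cite{BT2}, and the procedure is repeated. Lai \cite{Lai} adapted this framework to MHD and viscoelastic flows. Bradshaw and Tsai point out that for $q<6$ the splitting can be replaced by a priori bounds at larger and larger scales, a route followed in \cite{BLT} for $1\le q<2$. For $q\ge6$ they leave open whether bounds reaching arbitrarily large times are available.

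We prove such bounds for Leray's approximations, for all $q$ at once, so that his original construction applies. Throughout the paper,
\[
\kappa(x)=(1+|x|^2)^{-2},\qquad \phi=\frac{\kappa^2}{\int\kappa^2},\qquad
N_T(a)=1+\int_{\R^3}\big(e^{\gamma T}\,\phi*|a|^2-1\big)_+\,dx,
\]
where $\gamma>0$ is the universal constant of Lemma \ref{lem.mono}. Theorem \ref{thm.main} will follow from the next result by Young's convolution inequality.

\begin{theorem}[Existence in $E^2$ with a weighted bound]\label{thm.E2}
Let $u_0\in E^2$ be divergence free. Then $N_T(u_0)<\infty$ for all $T<\infty$, and there is a global local energy solution $u$ with data $u_0$ such that
\begin{equation}\label{eq.bound}
\kappa*|u(t)|^2+\int_0^t\kappa*|\nabla u(s)|^2\,ds\le e^{C_0N_T(u_0)^2\,t}\;\kappa*|u_0|^2
\end{equation}
at every point of $\R^3$, whenever $0\le t\le T<\infty$. The constant $C_0$ is universal.
\end{theorem}

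The obstacle to long time bounds is the cubic energy flux. Where the local energy is at most of order one, viscosity reduces this flux to a term linear in the energy. Where the local energy is large, the flux only moves energy from place to place, and it cancels when we integrate over the whole region. We therefore test the energy equation with a smoothed indicator function $w$ of the region of large local energy. The flux then carries the factor $|\nabla w|\lesssim w(1-w)$, and $(1-w)u$ is bounded in $L^2_\uloc$ by a universal constant, however large $u$ may be.

This choice of weight and the resulting monotonicity (Lemma \ref{lem.mono}) are, to our knowledge, new. The other ingredients have precedents. Truncating an energy at a level is the device of De Giorgi and Stampacchia, which Vasseur \cite{Vasseur} applied to $|u|$ in the partial regularity theory. The decomposition $u=wu+(1-w)u$ is in the spirit of \cite{Calderon}, although neither part has to solve an equation. Energy estimates with fixed weights appear in \cite{Zelik,FDLR}, and are combined with Calder\'on's splitting in \cite{LR3}. The division of the pressure into near and far parts, the use of a uniformly local bound to propagate spatial decay, and the compactness argument go back to \cite{LR,KS}.

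We claim our bounds only for the solution constructed here. For $q<6$ they grow much faster in $T$ than the algebraic bound in \cite[Theorem 1.4]{BT}.

Section \ref{sec.bound} contains the a priori bounds, and Section \ref{sec.global} the proofs of both theorems. The appendix recalls, with proofs, the two known facts needed to set up the approximation. Implicit constants in $\lesssim$ are universal, and integrals without a domain are over $\R^3$.

\section{A priori bounds for the regularized problem}\label{sec.bound}

Let $\eta_\epsilon$, $0<\epsilon\le1$, be a standard mollifier supported in $B_\epsilon$, and let $a\in L^2$ be divergence free. In this section $u$ is the solution of Leray's regularized problem
\begin{equation}\label{eq.reg}
\partial_tu-\Delta u+b\cdot\nabla u+\nabla p=0,\quad \div u=0,\quad u(0)=a,
\end{equation}
where $b=\eta_\epsilon*u$, $p=\cR F$ and $F=b\otimes u$. It belongs to $C([0,\infty);L^2)$ and to $C^1((0,\infty);H^m)$ for every $m$ (Lemma \ref{lem.Leray}). For $t>0$ it satisfies
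\begin{equation}\label{eq.energy}
\partial_t|u|^2+2|\nabla u|^2=\Delta|u|^2-\div\big(|u|^2b+2pu\big).
\end{equation}

We record some elementary properties of weights. Direct differentiation gives
\begin{equation}\label{eq.deriv}
|\nabla\kappa|\le2\kappa,\qquad|\nabla\phi|\le4\phi,\qquad|\Delta\kappa|\le24\kappa,\qquad|\Delta\phi|\le24\phi .
\end{equation}
Since $\min(\kappa(x),\kappa(y))\le16\kappa(x+y)$ and $\kappa$ is bounded and integrable,
\begin{equation}\label{eq.kappa}
\kappa(x)\kappa(y)\lesssim\kappa(x+y),\qquad\kappa*\kappa\lesssim\kappa .
\end{equation}
Finally, suppose $\omega\ge0$ and $|\nabla\omega|\le10\,\omega$. Then the values of $\omega$ on any ball of radius $3$ are comparable. As $|b|^2\le\eta_\epsilon*|u|^2$, it follows that
\begin{equation}\label{eq.moll}
\int\omega|F|\le\int\omega\big(|b|^2+|u|^2\big)\lesssim\int\omega|u|^2 .
\end{equation}

The first lemma estimates the energy flux through a weight. We will use it twice.

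\begin{lemma}\label{lem.flux}
Fix $t>0$. Let $w:\R^3\to[0,1]$ be smooth, with
\begin{equation}\label{eq.w}
|\nabla w|\le4\min(w,1-w),\qquad|\Delta w|\le24w .
\end{equation}
Put $v=(1-w)u(t)$, $V=\kappa*|v|^2$ and $M=\sup V$. Then, at time $t$,
\[
\int w\,\partial_t|u|^2+\int w|\nabla u|^2\le C(1+M^2)\int w\big(|u|^2+V\big)
\]
for a universal constant $C$.
\end{lemma}

\begin{proof}
Let $X=\int w|u|^2$ and $Y=\int w|\nabla u|^2$. Fix $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. The kernel $L=(1-\chi)K$ is bounded, lies in $H^1$, and satisfies $|\nabla L|\lesssim\kappa$. Write $p=p_\near+L*F$. By \eqref{eq.energy},
\begin{equation}\label{eq.split}
\int w\,\partial_t|u|^2+2Y\le24X+I_\near+2I_\far,
\end{equation}
where
\[
I_\near=\int\big(|u|^2b+2p_\near u\big)\cdot\nabla w,\qquad I_\far=\int(L*F)\,u\cdot\nabla w .
\]

We begin with $I_\near$. Let $k\in\Z^3$ and $D_k=B_3(k)$. On $B_1(k)$, the function $p_\near$ depends only on the restriction of $F$ to $B_2(k)$. The Calder\'on--Zygmund inequality and the boundedness of $L$ therefore give
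\[
\|p_\near\|_{L^{3/2}(B_1(k))}\lesssim\|F\|_{L^{3/2}(B_2(k))}\le\|u\|_{L^3(D_k)}^2 .
\]
The balls $B_1(k)$ cover $\R^3$, and on each of them $|\nabla w|\lesssim w(k)(1-w(k))$ by \eqref{eq.w}. Using the Gagliardo--Nirenberg inequality, we get
\[
|I_\near|\lesssim\sum_kw(k)(1-w(k))\|u\|_{L^3(D_k)}^3\lesssim\sum_kw(k)(1-w(k))\|u\|_{L^2(D_k)}^{3/2}\|u\|_{H^1(D_k)}^{3/2}.
\]
Now $(1-w(k))\|u\|_{L^2(D_k)}\lesssim\|v\|_{L^2(D_k)}\lesssim M^{1/2}$. By the inequalities of H\"older and Young,
\begin{equation}\label{eq.near}
|I_\near|\le CM^{1/2}X^{1/4}(X+Y)^{3/4}\le X+Y+CM^2X .
\end{equation}

For $I_\far$, split $F=F_1+F_2$ with $F_1=(1-w)^2F$, so that $|F_2|\le2w|F|$. Applying \eqref{eq.moll} with $\omega=\kappa(x-\cdot)(1-w)^2$ and with $\omega=w$ gives
\[
\kappa*|F_1|\lesssim V\le M^{1/2}V^{1/2},\qquad\int|F_2|\lesssim X .
\]
Also $\kappa*|v|\lesssim M^{1/2}$ by the Cauchy--Schwarz inequality. Because $\div u=0$,
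\[
u\cdot\nabla w=\div(wu)=-\div v .
\]
We integrate by parts, using the first expression with $F_1$ and the second with $F_2$. This is legitimate since $L*F_i$, $wu$ and $v$ are in $H^1$. We obtain
\begin{equation}\label{eq.far}
|I_\far|\lesssim\int w|u|\,(\kappa*|F_1|)+\int(\kappa*|v|)\,|F_2|\lesssim M^{1/2}\int w\big(|u|^2+V\big).
\end{equation}
Inserting \eqref{eq.near} and \eqref{eq.far} into \eqref{eq.split} proves the lemma.
\end{proof}

The main step is to let the weight depend on the solution.

\begin{lemma}\label{lem.mono}
Let $\rho=\phi*|u|^2$. There is a universal constant $\gamma>0$ such that, for every $T>0$, the function
\[
H(t)=\int\big(e^{\gamma(T-t)}\rho(x,t)-1\big)_+\,dx
\]
is nonincreasing on $[0,T]$. Consequently,
\begin{equation}\label{eq.uloc}
\sup_{0\le t\le T}\|u(t)\|_{L^2_\uloc}^2\lesssim N_T(a).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t>0$ and $0<\lambda\le1$, and set
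\[
A=\{x:\rho(x,t)>\lambda\},\qquad w=\phi*\one_A .
\]
The set $A$ has finite measure because $\rho(t)\in L^1$. Since $1-w=\phi*\one_{A^c}$, \eqref{eq.deriv} implies \eqref{eq.w}. Recalling that $\phi$ is a multiple of $\kappa^2$, we have by the Cauchy--Schwarz inequality
\[
(1-w(y))^2\lesssim\int_{A^c}\kappa(y-z)\,\phi(y-z)\,dz .
\]
Multiply by $\kappa(x-y)|u(y,t)|^2$, use $\kappa(x-y)\kappa(y-z)\lesssim\kappa(x-z)$, and integrate in $y$. In the notation of Lemma \ref{lem.flux}, the result is
\[
V(x)\lesssim\int_{A^c}\kappa(x-z)\,\rho(z,t)\,dz\lesssim\lambda .
\]
Hence $M\lesssim1$ and $\int wV\lesssim\lambda|A|\le\int_A\rho$. Since $\int wf=\int_A\phi*f$ for every $f\in L^1$, Lemma \ref{lem.flux} gives
\begin{equation}\label{eq.level}
\int_{\{\rho>\lambda\}}\partial_t\rho\,dx\le\gamma\int_{\{\rho>\lambda\}}\rho\,dx\qquad(t>0,\ 0<\lambda\le1)
\end{equation}
for a universal $\gamma>0$.

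For each $x$ the function $\rho(x,\cdot)$ is $C^1$ on $(0,\infty)$, and $\rho,\partial_t\rho\in C((0,\infty);L^1)$. Put $\lambda(t)=e^{-\gamma(T-t)}$. For $0<t_1<t_2\le T$, the chain rule for the positive part, Fubini's theorem and \eqref{eq.level} give
\[
H(t_2)-H(t_1)=\int_{t_1}^{t_2}e^{\gamma(T-t)}\int_{\{\rho>\lambda(t)\}}(\partial_t\rho-\gamma\rho)\,dx\,dt\le0 .
\]
Monotonicity extends to $t=0$ because $\rho\in C([0,T];L^1)$. Finally, for any unit ball $B$ and $0\le t\le T$,
\[
\int_B|u(t)|^2\lesssim\int_B\rho(t)\le|B|+H(t)\le|B|+H(0)\lesssim N_T(a).\qedhere
\]
\end{proof}

Once \eqref{eq.uloc} is known, Lemma \ref{lem.flux} with a fixed weight is a linear estimate.

\begin{lemma}\label{lem.weighted}
The solution of \eqref{eq.reg} satisfies \eqref{eq.bound} with $a$ in place of $u_0$.
\end{lemma}

\begin{proof}
Fix $x_0$. The weight $w=\frac12\kappa(\cdot-x_0)$ satisfies \eqref{eq.w}, by \eqref{eq.deriv} and $w\le\frac12$. Since $V\le\kappa*|u|^2$, \eqref{eq.uloc} and \eqref{eq.kappa} give, for $0<t\le T$,
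\[
M\lesssim N_T(a),\qquad\int wV\le\int(\kappa*w)|u|^2\lesssim\int w|u|^2 .
\]
Thus Lemma \ref{lem.flux} yields
\[
\frac d{dt}\int w|u|^2+\int w|\nabla u|^2\le C_0N_T(a)^2\int w|u|^2,
\]
and Gr\"onwall's inequality gives \eqref{eq.bound} at $x_0$.
\end{proof}

\section{Global existence in $E^2$ and $E^2_q$}\label{sec.global}

The bounds of Section \ref{sec.bound} hold on every bounded time interval and involve neither $\epsilon$ nor $\|a\|_{L^2}$. What remains is the usual passage to the limit.

\begin{proof}[Proof of Theorem \ref{thm.E2}]
By Lemma \ref{lem.data} there are divergence free $a_n\in L^2$ with $a_n\to u_0$ in $L^2_\uloc$. Then $\kappa*|a_n|^2\to\kappa*|u_0|^2$ and $\phi*|a_n|^2\to\phi*|u_0|^2$ uniformly, and both limits are bounded and vanish at infinity. For fixed $T$ and large $n$, the integrands in $N_T(a_n)$ and $N_T(u_0)$ are therefore supported in a common ball, and
\begin{equation}\label{eq.N}
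N_T(a_n)\to N_T(u_0)<\infty .
\end{equation}
Let $u_n,b_n,F_n,p_n$ be given by \eqref{eq.reg} with $a=a_n$ and $\epsilon=1/n$. We subtract from $p_n$ its spatial mean over $B_1$, which affects neither the equation nor \eqref{eq.energy}. Below, $R$ and $T$ are arbitrary and $Q=B_R\times(0,T)$.

\emph{Convergence of the velocity.} By Lemma \ref{lem.weighted} and \eqref{eq.N}, $u_n$ is bounded in $L^\infty(0,T;L^2_\uloc)$ and $L^2(0,T;H^1(B_R))$, hence in $L^{10/3}(Q)$. So $F_n$ is bounded in $L^\infty(0,T;L^1_\uloc)$ and $L^{3/2}(Q)$. Since $F_n(t)\in L^1$,
\begin{equation}\label{eq.pn}
p_n-\Pi_{x_0,R}F_n\quad\text{is independent of $x$ on }B_{2R}(x_0).
\end{equation}
In the integral defining $\Pi_{x_0,R}$ we have $|K(x-y)-K(x_0-y)|\lesssim R|y-x_0|^{-4}$. With the Calder\'on--Zygmund inequality this gives, for any matrix field $G$,
\begin{equation}\label{eq.Pi}
\|\Pi_{x_0,R}G\|_{L^{3/2}(B_{2R}(x_0))}\le C_{x_0,R}\Big(\|G\|_{L^{3/2}(B_{4R}(x_0))}+\int\kappa|G|\Big).
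\end{equation}
By \eqref{eq.reg}, \eqref{eq.pn} and \eqref{eq.Pi}, $\partial_tu_n$ is bounded in $L^{3/2}(0,T;W^{-1,3/2}(B_R))$. The Aubin--Lions lemma, the Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence such that, for all $R$ and $T$,
\[
u_n\to u\ \text{ in }L^2(Q)\cap C([0,T];W^{-1,3/2}(B_R)),\qquad\nabla u_n\rightharpoonup\nabla u\ \text{ in }L^2(Q).
\]
By the $L^{10/3}$ bounds, $u_n\to u$ in every $L^3(Q)$, and then so does $b_n$. By the $L^2_\uloc$ bound, $u_n(t)\rightharpoonup u(t)$ in $L^2(B_R)$ for every $t\ge0$, and $u$ is weakly continuous in $L^2(B_R)$ with $u(0)=u_0$. This is item 6 of Definition \ref{def}. Lemma \ref{lem.weighted}, \eqref{eq.N} and weak lower semicontinuity give \eqref{eq.bound}, and with it item 2.

\emph{Convergence of the pressure.} The fields $G_n=F_n-u\otimes u$ tend to zero in every $L^{3/2}(Q)$. They are bounded in $L^\infty(0,T;L^1_\uloc)$, so $\int_{|y|>r}\kappa|G_n|\,dy=O(1/r)$ as $r\to\infty$, uniformly in $n$ and $t\le T$. Hence \eqref{eq.Pi} shows that
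\[
\Pi_{x_0,R}F_n\to\Pi_{x_0,R}(u\otimes u)\quad\text{in }L^{3/2}(B_{2R}(x_0)\times(0,T)).
\]
On $B_{2R}$, $R\ge1$, the function $p_n$ equals $\Pi_{0,R}F_n$ minus the mean of the latter over $B_1$. Thus $p_n$ converges in $L^{3/2}_\loc(\R^3\times[0,\infty))$ to some $p$, and the limit of \eqref{eq.pn} is item 3. We can now let $n\to\infty$ in the distributional forms of \eqref{eq.reg} and \eqref{eq.energy}, using lower semicontinuity for $\iint|\nabla u_n|^2\psi$. This gives items 1 and 5.

\emph{The initial data.} By \eqref{eq.bound} at the origin,
\[
\limsup_{t\to0^+}\int\kappa|u(t)|^2\le\int\kappa|u_0|^2 .
\]
Together with item 6, this shows that $u(t)\to u_0$ first weakly, and then strongly, in the Hilbert space $L^2(\kappa\,dx)$. Item 4 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $E^2_q\subset E^2$, we may take the solution of Theorem \ref{thm.E2}. For $k\in\Z^3$ let
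\[
\beta_k=\sum_{j\in\Z^3}\kappa(k-j)\int_{B_1(j)}|u_0|^2\,dx .
\]
Then $\kappa*|u_0|^2\lesssim\beta_k$ on $B_1(k)$. As $\kappa\in\ell^1(\Z^3)$ and $q/2\ge1$, Young's inequality gives $\|\beta\|_{\ell^{q/2}}\lesssim\|u_0\|_{E^2_q}^2$. By \eqref{eq.bound} at the point $k$,
\[
\sup_{0\le t\le T}\int_{B_1(k)}|u|^2\,dx+\int_0^T\!\!\int_{B_1(k)}|\nabla u|^2\,dx\,dt\lesssim e^{C_0N_T(u_0)^2T}\beta_k .
\]
Taking $\ell^{q/2}$ norms, we conclude that
\[
\|u\|_{L^\infty(0,T;E^2_q)}^2\le\|u\|_{\LE_q(0,T)}^2\lesssim e^{C_0N_T(u_0)^2T}\|u_0\|_{E^2_q}^2<\infty .
\]
Finally, $(s-1)_+\le s^{q/2}$ for $s\ge0$, and $\phi*|u_0|^2\lesssim\beta_k$ on $B_1(k)$. Therefore
\[
N_T(u_0)\le1+\big(Ce^{\gamma T}\|u_0\|_{E^2_q}^2\big)^{q/2},
\]
which proves the last assertion.
\end{proof}

\section{Appendix: The approximation scheme}\label{sec.appendix}

The first lemma is Leray's classical result on the regularized problem \cite{Leray}. The second is contained in \cite[Appendix]{KS}. We denote the Helmholtz projection by $\mathbb P$.

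\begin{lemma}\label{lem.Leray}
For divergence free $a\in L^2$ and $0<\epsilon\le1$, problem \eqref{eq.reg} has a solution that lies in $C([0,\infty);L^2)\cap C^1((0,\infty);H^m)$ for every $m$.
\end{lemma}

\begin{proof}
For $s\ge0$, $\sigma\in\{0,\frac12\}$ and $0<t\le1$,
\[
\|(\eta_\epsilon*f)\otimes g\|_{H^s}\le C_{\epsilon,s}\|f\|_{L^2}\|g\|_{H^s},\qquad
\|e^{t\Delta}\mathbb P\div G\|_{H^{s+\sigma}}\lesssim t^{-(1+\sigma)/2}\|G\|_{H^s}.
\]
With $s=\sigma=0$, the contraction principle solves the Duhamel form of \eqref{eq.reg} in $C([0,\tau];L^2)$, where $\tau$ depends only on $\epsilon$ and an upper bound for $\|a\|_{L^2}$. Repeated use of $\sigma=\frac12$ on intervals starting at positive times gives $u\in C((0,\tau];H^m)$ for all $m$, and the equation gives the same for $\partial_tu$. By \eqref{eq.energy}, $\|u(t)\|_{L^2}$ is nonincreasing, so the solution continues for all time.
\end{proof}

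\begin{lemma}\label{lem.data}
Every divergence free $u_0\in E^2$ is the limit in $L^2_\uloc$ of divergence free fields $a_n\in L^2$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$. Put $\chi_n=\chi(\cdot/n)$ and $g_n=\div(\chi_nu_0)=u_0\cdot\nabla\chi_n$, and define
\[
a_n=\mathbb P(\chi_nu_0)=\chi_nu_0+\nabla(-\Delta)^{-1}g_n\in L^2 .
\]
Since $u_0\in E^2$, we have $\delta_n:=\|u_0\one_{\{|x|\ge n/2\}}\|_{L^2_\uloc}\to0$. Clearly $\|u_0-\chi_nu_0\|_{L^2_\uloc}\lesssim\delta_n$. The function $g_n$ is supported in $B_n$ and $\|g_n\|_{L^2_\uloc}\lesssim\delta_n/n$. By Minkowski's inequality, for every $x$,
\[
\|\nabla(-\Delta)^{-1}g_n\|_{L^2(B_1(x))}\lesssim\int\frac{\|g_n\|_{L^2(B_1(x-z))}}{|z|^2}\,dz\lesssim\frac{\delta_n}n\int_{B_{n+1}(x)}\frac{dz}{|z|^2}\lesssim\delta_n .\qedhere
\]
\end{proof}

\end{document}
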